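\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\oP}{o_{\mathrm P}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf Repairing Invalid Instruments with Imaging Responses: Uniform Inference with the Efficiency of Valid Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Instrumental variable (IV) analyses of imaging phenotypes rely on instruments that may be invalid over unknown parts of the image. Efficiency guarantees for selecting valid instruments require the violations to be large, because with a scalar outcome and $n$ subjects a violation of order $n^{-1/2}$ distorts inference and cannot be detected consistently. We show that high-resolution images remove this obstacle. Suppose that the causal effect is smooth, that the invalid-IV effects are piecewise polynomial on unknown regions, and that each instrument is valid on most of the image or on a reference region. A polynomial-time algorithm then removes these effects with error $o(n^{-1/2})$, uniformly over pixels and over all sizes of violation. No instrument has to be valid at the location of interest. The resulting simultaneous confidence regions are uniformly valid at every instrument strength. With strong instruments they agree to first order with the regions available if all instruments were valid. For piecewise constant violations, $N$ pixels in dimension $\kappa$ and an $m$-smooth causal effect, it suffices that $N/\log N\gg n^{\kappa/(2m)}$, and this exponent is sharp. Under a majority rule the causal effect may be arbitrary, and repair away from region boundaries is possible exactly when $N\to\infty$. For violations that are not polynomial, a variant attains the usual oracle efficiency without a beta-min condition.
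\end{abstract}

\section{Introduction}

Imaging studies record an outcome at many thousands of locations per subject, and Mendelian randomization is used to ask how a biomarker changes that outcome from place to place. The main threat to such an analysis is pleiotropy. A genetic instrument may act on part of the image through a pathway that bypasses the exposure, and the analyst knows neither the affected region nor the size of the effect.

Small violations are the most troublesome. With a scalar outcome, a direct effect of order $n^{-1/2}$ shifts the estimate by a nonvanishing number of standard errors, yet no test finds it consistently. One must then choose between short intervals that can undercover and valid intervals that are longer.

This article shows that an imaging response can remove the need for that choice. The sampling error in a map of regression coefficients has size $n^{-1/2}$, but after local averaging it is nearly the same at neighboring locations. A difference across a boundary is therefore known much more accurately than the level on either side. A violation that switches on abruptly can be measured, and subtracted, before it is large enough to matter.

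\subsection{Related Work and Challenges}

For scalar outcomes, methods based on a majority or plurality of valid instruments go back to Han (2008), Kang et al.\ (2016) and Guo et al.\ (2018); Kang et al.\ (2025) give a review. Their benchmark is the oracle that knows which instruments are invalid and discards them. Intervals that match it are justified only when the violations are well separated from zero (Guo et al., 2018; Windmeijer et al., 2021), and the same is true of the recent selection-free interval of Burman et al.\ (2026). The intervals of Kang et al.\ (2022), Guo (2023) and Mei et al.\ (2026) allow small violations at the price of extra length. Leeb and P\"otscher (2005) and Armstrong and Koles\'ar (2021) explain why such a price is to be expected.

Our starting point is the work of Wang et al.\ (2026), who introduced the model used here. They observed that a smooth causal effect can be separated from invalid-IV effects that switch on abruptly, even where plurality fails. Their estimator, Hi-FIVE, matches the oracle at a fixed location. That result assumes a fixed number of instruments, a strong valid instrument everywhere, jumps lying on the faces of the fitted mesh, violations of size at least $n^{-c}$ with $c<1/2$, and a joint separation condition. It concerns a global minimizer of a nonconvex criterion, and simultaneous coverage is examined by simulation.

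Auxiliary outcomes have also been used to improve instrument selection (Chattopadhyay and Chatterjee, 2026). Negative controls can correct an invalid instrument (Miao et al., 2018; van Kippersluis and Rietveld, 2018; Dukes et al., 2022), but the correction is then estimated at rate $n^{-1/2}$ and enters the asymptotic variance. Local contrasts of an image act as negative controls with negligible sampling error.

Separating a smooth signal from a piecewise constant one is an old problem. Keeping the large local differences and integrating them is the idea behind the retinex algorithms of Land and McCann (1971) and Horn (1974). Eubank and Speckman (1994) and Pein and Shah (2021) give statistical treatments in one dimension. We borrow that idea and need a different guarantee: a bound at every pixel that holds for jumps of every size, including jumps too small to locate. Many local comparisons must be chained together without adding up their errors.

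\subsection{Our Contributions}

First, we prove that the coefficient maps can be repaired (Theorem~\ref{thm:repair}). Up to $\oP(n^{-1/2})$ in supremum norm, the output equals the maps of an ideal study with no invalid instruments and no measurement error. The violations may have any size, the regions may be curved and unknown, and there may be a single instrument.

Second, we construct simultaneous confidence regions (SCRs) that are uniformly valid for any instrument strength and for a growing number of instruments (Theorem~\ref{thm:scr}). With strong instruments they coincide to first order with the SCRs of the ideal study. They therefore improve on the oracle that discards invalid instruments.

Third, we relax each structural assumption in turn. Under a majority rule the causal effect needs no smoothness at all (Theorem~\ref{thm:rough}). For violations that are not polynomial, a screening variant matches the discarding oracle with no lower bound on the violations (Theorem~\ref{thm:screen}).

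Finally, we show that the resolution required for piecewise constant violations is necessary, apart from a logarithm in the smooth case (Theorem~\ref{thm:lower}).

Section~\ref{sec:method} gives the model and the algorithm, Section~\ref{sec:theory} the theorems, and Section~\ref{sec:disc} the limitations. All proofs are in the Supplementary Material.

\section{Image-on-scalar IV Regression with Repairable Instruments}\label{sec:method}

Let $\Omega\subset[0,1]^\kappa$ be connected. The set $\cS$ of pixels consists of the points of the grid $\Delta(\mathbb Z+\frac12)^\kappa$ in $\Omega$, where $1/\Delta$ is an integer, and $N=\Delta^{-\kappa}\ge3$. For $i=1,\dots,n$ and $s\in\cS$ we observe
\begin{equation}\label{eq:model}
Y_i(s)=D_i\beta(s)+Z_i^\top\alpha(s)+\eta_i(s)+\varepsilon_i(s),\qquad D_i=Z_i^\top\gamma+\xi_i .
\end{equation}
Here $D_i$ is the exposure, $Z_i\in\mathbb R^p$ holds the instruments, and $\beta$ is the causal effect. Instrument $\ell$ is invalid at $s$ if $\alpha_\ell(s)\ne0$. The process $\eta_i$ is subject-level variation and $\varepsilon_i$ is measurement error. We condition on the $n\times p$ matrix $Z$.

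Let $\wh\gamma$, $\wh\varpi(s)$, $e(s)$ and $u(s)$ be the least-squares coefficients of $D$, $Y(s)$, $\eta(s)$ and $\varepsilon(s)$ on $Z$. Then
\begin{equation}\label{eq:rf}
\wh\varpi(s)=\Gamma^\circ(s)+\alpha(s)+u(s),\qquad \Gamma^\circ(s)=\wh\gamma\,\beta(s)+e(s).
\end{equation}
We call $\Gamma^\circ$ the \emph{ideal reduced form}. It is the coefficient map that the same subjects would produce if $\alpha$ and $\varepsilon$ were zero.

\subsection{Spatial Structure of the Invalid-IV Effects}

Distances in $\mathbb R^\kappa$ are in the maximum norm, and $Q(x,\rho)$ is the closed cube of radius $\rho$ about $x$. The H\"older norm $\|\cdot\|_{C^m}$ on $[0,1]^\kappa$ controls the derivatives up to order $\lceil m\rceil-1$, and the H\"older seminorm with exponent $m+1-\lceil m\rceil$ of the highest ones. Fix a constant $L\ge1$ and integers $0\le k\le d$.

\begin{assumption}[Design and errors]\label{a:err}
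The entries of $Z$ and $\gamma$ are at most $L$ in absolute value, and the eigenvalues of $Z^\top Z/n$ lie in $[1/L,L]$. The triples $(\xi_i,\eta_i,\varepsilon_i)$ are i.i.d.\ with mean zero. The variables $\varepsilon_i(s)$, $s\in\cS$, are independent. For some $\nu>0$, the sub-Gaussian norms of $\xi_i$, $\varepsilon_i(s)$ and $\|\eta_i\|_{C^\nu}$ are at most $L$.
\end{assumption}

Confounding enters through the dependence between $\xi_i$ and $\eta_i$, which is unrestricted. There is no lower bound on $\gamma$.

\begin{assumption}[Causal effect]\label{a:beta}
$\|\beta\|_{C^m}\le L$, where $k<\nu\le m\le d+1$.
\end{assumption}

\begin{definition}
Let $\Lambda\ge1$. A set $R$ is \emph{$(\Lambda,r)$-thick} if for each $\rho\in(0,r]$ there is a nonempty connected set $R^\rho$ such that $Q(y,\rho)\subset R$ for all $y\in R^\rho$, and every point of $R$ is within $\Lambda\rho$ of $R^\rho$.
\end{definition}

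A convex set with $Q(z,r)\subset R\subset Q(z,\Lambda r)$ is thick: take $R^\rho=z+(1-\rho/r)(R-z)$. Every bounded connected Lipschitz domain is thick for suitable constants.

Choose a bandwidth $h\le1$ that is a multiple of $\Delta$, with $h/\Delta\ge d+1$. Put $A=2\Lambda+1$, $B=A^2$ and $R^\circ=\{x:Q(x,h)\subset R\}$. Let $\mu$ be a known probability distribution on $\cS$.

\begin{assumption}[Invalid-IV effects]\label{a:alpha}
For each $\ell$, the domain is partitioned into at most $J$ unknown regions $R_{\ell j}$ that are $(\Lambda,r)$-thick for some $r\ge(A+2)h$, and:
\begin{itemize}
\item[(a)] on $R_{\ell j}^\circ$, $\alpha_\ell$ equals an unknown polynomial $a_{\ell j}$ of degree at most $k$;
\item[(b)] the pixels $s$ for which $Q(s,2Bh)$ meets only regions with $a_{\ell j}=0$ have $\mu$-mass greater than $1/2$.
\end{itemize}
\end{assumption}

The polynomials may be arbitrarily large or small. Within distance $h$ of a boundary $\alpha_\ell$ is unrestricted, which allows for blur and partial-volume effects. With uniform $\mu$, part (b) asks each instrument to be valid on a majority of \emph{locations}. With a point mass, it asks for a reference site. All instruments may be invalid on the same region. Both smooth-effect simulation designs of Wang et al.\ (2026) have this structure with $k=0$.

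\subsection{Finite-sample Repair of the Reduced Form}\label{sec:alg}

A \emph{cell} is a lattice cube $h(z+[0,1)^\kappa)$, $z\in\mathbb Z^\kappa$, contained in $\Omega$. It has $M=Nh^\kappa$ pixels. Distances to and between cells refer to their centers. For a map $f:\cS\to\mathbb R$, let $f_c$ be its least-squares polynomial fit of degree $d$ on the cell $c$. Put
\[
\|f\|_c=\max\{|f(s)|:s\in\cS,\ |s-c|\le3Bh\}.
\]
Given a threshold $t\ge0$, we use the following terms.
\begin{itemize}
\item A cell $c$ is \emph{calm} if $\|f_c-f_{c'}\|_c\le2t$ for every cell $c'$ with $|c-c'|\le Ah$.
\item Two calm cells are \emph{linked} if $|c-c'|\le2Bh$. The link is \emph{light} if $|f_c-f_{c'}|\le6t$ at all pixels of $c\cup c'$.
\item A \emph{patch} is a connected component of the calm cells under light links. We write $\Pi(c)$ for the patch of $c$, and $c(s)$ for a calm cell nearest to $s$.
\item The threshold is \emph{admissible} if every pixel is within $Bh$ of a calm cell, the links connect all calm cells, and there are at most $J$ patches.
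\end{itemize}
The repair algorithm has four steps.
\begin{enumerate}
\item Take the smallest admissible $t$.
\item Join the patches by a spanning tree of links, and attach a polynomial $\widetilde a_\Pi$ to each patch $\Pi$. It is zero for one root patch. Along each tree link $(c,c')$, set $\widetilde a_{\Pi(c)}-\widetilde a_{\Pi(c')}$ equal to the degree-$k$ least-squares fit of $f_c-f_{c'}$ on $c$.
\item Let $\bar a$ be the polynomial whose coefficients are the $\mu$-medians, over $s$, of the coefficients of $\widetilde a_{\Pi(c(s))}$.
\item Return $\wh a(s)=\widetilde a_{\Pi(c(s))}(s)-\bar a(s)$ and $\wh g(s)=f_{c(s)}(s)-\wh a(s)$.
\end{enumerate}
The minimum in Step 1 is attained, because the graph changes at only $O(N)$ values of $t$ and is right-continuous in $t$. The algorithm takes $O(N^2)$ operations. It needs upper bounds for $J$ and $\Lambda$, but no knowledge of the noise level or of $L$. Its basic property is deterministic.

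\begin{proposition}\label{prop:det}
Let $f=g+a+u$ on $\cS$, where $a$ satisfies Assumption~\ref{a:alpha} and $g,u$ are arbitrary. Put
\[
t_0=\max\{|(g+u)_c(s)-g(s)|:\ c\text{ a cell},\ s\in\cS,\ |s-c|\le4Bh\}.
\]
Then $\max_{s\in\cS}|\wh g(s)-g(s)|\le CJ^2h^{-k}t_0$, where $C$ depends only on $\kappa,d,\Lambda$. The same bound holds for $|\wh a(s)-a(s)|$ at every \emph{interior} pixel, meaning that $Q(s,2Bh)$ lies in one region.
\end{proposition}

The algorithm may miss small jumps and need not recover the partition. Even so, the bound does not grow with the number of comparisons along a path. The reason is that $a$ has at most $J$ pieces, so a chain of unnoticed jumps of any length can be shortened to one with fewer than $J$ steps.

We apply the algorithm to each $f=\wh\varpi_\ell$ and write $\wh\Gamma_\ell=\wh g$ and $\wh\alpha_\ell=\wh a$. Only the summary maps $\wh\varpi_\ell$ are used at this stage.

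\section{Asymptotics and Simultaneous Inference}\label{sec:theory}

The constants $\kappa,d,k,m,\nu,\Lambda,L$ are fixed, and $C$ depends only on fixed constants. Everything else may change with $n$, including the parameters and the error law. All limits are therefore uniform over the stated assumptions. Put $\lambda=\log(pN)$ and
\begin{equation}\label{eq:eps}
\epsilon_n=J^2h^{-k}\bigl\{\sqrt n\,h^m+\sqrt\lambda\,(h^\nu+M^{-1/2})\bigr\}.
\end{equation}

\subsection{Properties of the Repaired Maps}

\begin{theorem}\label{thm:repair}
Under Assumptions~\ref{a:err}--\ref{a:alpha}, with probability at least $1-(pN)^{-1}$,
\[
\max_{\ell\le p}\ \max_{s\in\cS}\ \sqrt n\,|\wh\Gamma_\ell(s)-\Gamma^\circ_\ell(s)|\le C\epsilon_n ,
\]
and the same bound holds for $\sqrt n\,|\wh\alpha_\ell(s)-\alpha_\ell(s)|$ at interior pixels. If $p$, $J$ and $r$ are fixed, then $h$ can be chosen with $h\to0$ and $\epsilon_n\to0$ whenever
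\begin{equation}\label{eq:res}
\frac{N}{\log N}\Big/ n^{(\kappa+2k)/\{2(m-k)\}}\longrightarrow\infty .
\end{equation}
\end{theorem}

Any procedure that is Lipschitz in the reduced form thus behaves, to first order, as in the ideal study. For $k=0$, condition \eqref{eq:res} is $N/\log N\gg n^{\kappa/(2m)}$. This is weaker than the condition $N\gg n^{(\kappa+1)/(2m)+\iota}$, $\iota>0$, that Wang et al.\ (2026) already impose.

\begin{remark}
Without Assumption~\ref{a:alpha}(b), the proof gives the same bound up to one polynomial of degree $k$ per instrument. For $k=0$, the contrasts $\beta(s)-\beta(s')$ can therefore be estimated as in the ideal study even if every instrument is invalid at every pixel.
\end{remark}

\subsection{Bootstrap-calibrated Simultaneous Confidence Regions}

Let $w\in\mathbb R^p$ be a nonrandom weight vector, scaled so that $w^\top(Z^\top Z)^{-1}w=1$. It may be computed from an external exposure study or from held-out subjects. Put
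\[
\wh Y_w(s)=w^\top\wh\Gamma(s),\qquad \wh D_w=w^\top\wh\gamma .
\]
Let $\wh V_i(s)$ be the value at $s$ of the degree-$d$ fit of the residual image $Y_i-Z_i^\top\wh\varpi$ on a cell nearest to $s$. Let $\wh\xi_i=D_i-Z_i^\top\wh\gamma$. For a candidate value $b$, define
\[
\wh\sigma^2(s,b)=\frac1n\sum_{i=1}^n\{\wh V_i(s)-b\wh\xi_i\}^2,\qquad
W(s,b)=\frac1{\sqrt n}\sum_{i=1}^n\omega_i\{\wh V_i(s)-b\wh\xi_i\},
\]
where the multipliers $\omega_i$ are independent $N(0,1)$. We invert a statistic of Anderson--Rubin (1949) type. Its null law depends on the unknown function $\beta$, which we handle with a preliminary confidence set, as in Berger and Boos (1994).
\begin{enumerate}
\item \emph{Preliminary set.} Let $\mathcal C_0(s)=\{b:|\wh Y_w(s)-b\wh D_w|\le\wh\sigma(s,b)\log n\}$.
\item \emph{Calibration.} Let $\wh z$ be the $(1-\tau)$-quantile, given the data, of the supremum of $|W(s,b)|/\wh\sigma(s,b)$ over $s\in\cS$ and $b\in\mathcal C_0(s)$, with $0/0=0$ and $\sup\emptyset=0$.
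\item \emph{Inversion.} Report $\wh{\rm SCR}(s)=\{b\in\mathcal C_0(s):|\wh Y_w(s)-b\wh D_w|\le\wh z\,\wh\sigma(s,b)\}$.
\end{enumerate}
For comparison, let $\sigma^2(s)=\operatorname{Var}\eta_i(s)$, and let $G$ be a centered Gaussian vector with the covariance of $\{\eta_i(s)/\sigma(s)\}_{s\in\cS}$. Let $z_\tau$ be the $(1-\tau)$-quantile of $\max_s|G(s)|$. The Wald SCR of the ideal study is $I_{z_\tau}$, where
\[
I_z(s)=\Bigl[\,w^\top\Gamma^\circ(s)/\wh D_w\ \pm\ z\,\sigma(s)/|\wh D_w|\,\Bigr].
\]

\begin{theorem}\label{thm:scr}
Fix $\tau\in(0,1)$. Suppose that Assumptions~\ref{a:err}--\ref{a:alpha} hold, $\min_s\sigma(s)\ge1/L$, $\sqrt p\,\epsilon_n\to0$ and $p\log^5(nN)=o(n)$.
\begin{itemize}
\item[(a)] \textup{(Uniform coverage)} Whatever the strength of the instruments,
\[
\liminf_{n\to\infty}\Pr\{\beta(s)\in\wh{\rm SCR}(s)\text{ for all }s\in\cS\}\ge1-\tau .
\]
\item[(b)] \textup{(Ideal width)} If $|w^\top\gamma|/\log n\to\infty$, then the coverage tends to $1-\tau$. Moreover, for every $\delta>0$, with probability tending to one,
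\[
I_{z_\tau-\delta}(s)\subset\wh{\rm SCR}(s)\subset I_{z_\tau+\delta}(s)\qquad\text{for all }s\in\cS .
\]
\end{itemize}
\end{theorem}

For $w\propto Z^\top Z\gamma$ we have $|w^\top\gamma|=\|Z\gamma\|$. The standard error is then asymptotically $\sigma(s)/\|Z\gamma\|$, that of two-stage least squares (2SLS) with $p$ valid instruments. If the instruments are orthogonal and equally strong and $p_0$ of them are invalid at $s$, discarding those instruments multiplies the variance by $p/(p-p_0)$. In the designs of Wang et al.\ (2026) this factor is $3$ or $2.5$.

\subsection{Nonsmooth Causal Effects and General Invalid-IV Effects}

Wang et al.\ (2026) leave open the case of a causal effect with jumps. By \eqref{eq:rf}, the contrasts
\[
f_\ell=\wh\varpi_\ell/\wh\gamma_\ell-\wh\varpi_1/\wh\gamma_1
\]
do not involve $\beta$. Apply the algorithm to each $f_\ell$ with $d=k=0$, call its first output $\wh a_\ell$, and set
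\[
\check\alpha_\ell(s)=\wh\gamma_\ell\bigl\{\wh a_\ell(s)-\operatorname*{median}_{\ell'\le p}\wh a_{\ell'}(s)\bigr\}.
\]

\begin{theorem}\label{thm:rough}
Let $\beta$ be any function on $\cS$. Suppose that Assumption~\ref{a:err} holds with $\nu\le1$, that $p$ and $J$ are fixed, and that $\min_\ell|\gamma_\ell|\ge1/L$. Suppose that Assumption~\ref{a:alpha} holds with $k=0$ and a partition common to all instruments, and that part (b) holds for the regions on which all instruments are valid. Suppose also that on each region $a_{\ell j}=0$ for more than $p/2$ instruments. Then, as $n,N\to\infty$, with probability tending to one,
\[
\max_\ell\ \max_{s\text{ interior}}\ \sqrt n\,|\check\alpha_\ell(s)-\alpha_\ell(s)|\le C\sqrt\lambda\,(h^\nu+M^{-1/2}).
\]
For $M\asymp N^{1/2}$ the right side tends to zero, however slowly $N$ grows. Uniformly over interior pixels, 2SLS applied to $Y_i-Z_i^\top\check\alpha$ then differs by $\oP(n^{-1/2})$ from 2SLS applied to $Y_i-Z_i^\top\alpha$.
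\end{theorem}

We now return to a smooth $\beta$ and drop the polynomial form of $\alpha$. Repair is then impossible in general, because a smooth bump inside a region where all instruments are invalid can be moved from $\alpha$ to $\beta$. We screen the instruments instead.

\begin{assumption}[General invalid-IV effects]\label{a:gen}
For each $\ell$ there is a partition into at most $J$ thick regions as in Assumption~\ref{a:alpha}. We have $\alpha_\ell=0$ on $R_{\ell1}^\circ$ and $\mu\{s:Q(s,2Bh)\cap\Omega\subset R_{\ell1}\}>1/2$. On every other $R_{\ell j}^\circ$, the function $\alpha_\ell$ does not change sign and
\begin{equation}\label{eq:gap}
\min\bigl(\sup|\alpha_\ell|,\ n^{-1/2}\bigr)\le K\inf|\alpha_\ell|,\qquad K\ge1 .
\end{equation}
\end{assumption}

Condition \eqref{eq:gap} holds for every violation bounded below by $n^{-1/2}$. It also holds for a violation of any magnitude that varies by at most a factor $K$ within its region. No smoothness of $\alpha_\ell$ is needed.

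Take $k=0$ in \eqref{eq:eps}, and set aside $n_1$ subjects with $n\epsilon_n\le n_1=o(n)$. Form the patches of their map $\wh\varpi_\ell$ at the threshold $t=\epsilon_n^{1/4}n^{-1/2}$. Let $\Pi_\ell$ be the patch that contains $c(s)$ for a $\mu$-majority of pixels. \emph{Retain} instrument $\ell$ at $s$ if $s$ is within $Bh$ of a cell of $\Pi_\ell$. In that case, let $\wh\Gamma_\ell(s)$ be the value at $s$ of the fit, on the nearest cell of $\Pi_\ell$, of the map computed from the remaining subjects.

\begin{theorem}\label{thm:screen}
Let $p,J,K$ be fixed and $\epsilon_n\to0$. Suppose that Assumption~\ref{a:err} holds for both subsamples, and that Assumptions~\ref{a:beta} and~\ref{a:gen} hold. With probability tending to one, each $\Pi_\ell$ exists and:
\begin{itemize}
\item[(a)] instrument $\ell$ is retained at every pixel of $R_{\ell1}$;
\item[(b)] $\sqrt n\,|\wh\Gamma_\ell(s)-\Gamma_\ell^\circ(s)|\le C\epsilon_n^{1/4}$ wherever it is retained, with $\Gamma^\circ$ the ideal reduced form of the second subsample.
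\end{itemize}
Let $w$ and a set of pixels be chosen from $Z$ and the first subsample so that $w$ is supported on instruments retained throughout that set. Under the remaining conditions of Theorem~\ref{thm:scr}, its conclusions hold on that set for the second subsample.
\end{theorem}

Suppose that $R_{\ell1}$ is the whole valid set of instrument $\ell$. At each pixel the retained set then contains every valid instrument, and any others are harmless. The largest value of $|w^\top\gamma|$ over weights supported on a set $V$ increases with $V$. It equals $\|(I-P_{V^c})Z\gamma\|$, where $P_{V^c}$ projects on the remaining instruments. For the valid set, this is the quantity that determines the standard error of oracle 2SLS. With strong instruments and optimal weights, the pointwise interval is therefore uniformly valid and asymptotically no longer than the oracle interval.

\subsection{Necessary Resolution}

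\begin{theorem}\label{thm:lower}
Let $\Omega=[0,1]^\kappa$ and $\gamma=(1,\dots,1)^\top$, let $\mu$ be uniform, and let $Z$ be as in Assumption~\ref{a:err}. Take $L$ and $\Lambda$ large and $h$ small, with $\Delta\le1/16$. Let $s$ be a pixel with first coordinate at least $7/8$.
\begin{itemize}
\item[(a)] For $p\ge2$, there are two Gaussian configurations satisfying Assumptions~\ref{a:err}--\ref{a:alpha} with $J=2$, each with an instrument that is valid everywhere, with the following property. They generate the same distribution, but their values of $\beta(s)$ differ by at least $c_0N^{-(m-k)/\kappa}$, for a constant $c_0>0$. Any interval with coverage $1-\tau$ under both has at least this length with probability at least $1-2\tau$. No estimator of $\Gamma^\circ(s)$ has error $\oP(n^{-1/2})$ uniformly unless $N\gg n^{\kappa/\{2(m-k)\}}$.
\item[(b)] For $p\ge3$, under the conditions of Theorem~\ref{thm:rough}, no estimator of $\alpha_1(s)$ has error $\oP\{(nN)^{-1/2}\}$ uniformly. Error $\oP(n^{-1/2})$ therefore requires $N\to\infty$.
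\end{itemize}
\end{theorem}

If $\alpha$ were known, $\beta(s)$ could be estimated at rate $n^{-1/2}$ at any resolution, so the loss in (a) is caused by the invalid instruments. For $k=0$ the bound matches \eqref{eq:res} up to $\log N$. That logarithm already appears in root-$n$ supremum-norm estimation of a mean image (Berger et al., 2023); Cai and Yuan (2011) give the corresponding transition in $L^2$.

\section{Discussion}\label{sec:disc}

When violations switch on abruptly and are polynomial within regions, a sufficiently fine image makes them free of first-order cost. Neither the post-selection problem nor the loss from discarding instruments remains.

Three limitations should be stated. First, our assumptions and those of Wang et al.\ (2026) are not nested. They allow an instrument to be invalid everywhere if its violation is large, whereas our results for levels of $\beta$ need each instrument to be valid somewhere. A small violation that is constant over the whole image leaves no trace in local contrasts. Second, the gain rests on boundaries that are sharp at scale $h$ and on continuous subject-level variation, so heavy presmoothing reduces the usable resolution. Third, for $k\ge1$ the exponents in \eqref{eq:res} and Theorem~\ref{thm:lower}(a) differ, and we do not know the exact threshold. The constants $A$ and $B$ were chosen for ease of proof, and finite-sample performance has not been studied here.

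\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Ann. Math. Statist.} 20, 46--63.

Armstrong, T. B. and Koles\'ar, M. (2021). Sensitivity analysis using approximate moment condition models. \emph{Quant. Econ.} 12, 77--108.

Berger, M., Hermann, P. and Holzmann, H. (2023). From dense to sparse design: optimal rates under the supremum norm for estimating the mean function in functional data analysis. arXiv:2306.04550.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.

Burman, A., Datta, A. and Ogburn, E. L. (2026). Selection-free inference for mode-based estimators under the plurality rule. arXiv:2612.04838.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.} 39, 2330--2355.

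Chattopadhyay, A. and Chatterjee, N. (2026). Improving Mendelian randomization analysis by instrument borrowing from auxiliary outcome traits. arXiv:2607.16086.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.

Dukes, O., Richardson, D. B., Shahn, Z., Robins, J. M. and Tchetgen Tchetgen, E. J. (2022). Using negative controls to identify causal effects with invalid instrumental variables. arXiv:2204.04119.

Eubank, R. L. and Speckman, P. L. (1994). Nonparametric estimation of functions with jump discontinuities. In \emph{Change-point Problems}, IMS Lecture Notes 23, 130--144.

Guo, Z. (2023). Causal inference with invalid instruments: post-selection problems and a solution using searching and sampling. \emph{J. R. Stat. Soc. B} 85, 959--985.

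Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{J. R. Stat. Soc. B} 80, 793--815.

Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. \emph{Econ. Lett.} 101, 285--287.

Horn, B. K. P. (1974). Determining lightness from an image. \emph{Comput. Graph. Image Process.} 3, 277--299.

Kang, H., Guo, Z., Liu, Z. and Small, D. (2025). Identification and inference with invalid instruments. \emph{Annu. Rev. Stat. Appl.} 12; arXiv:2407.19558.

Kang, H., Lee, Y., Cai, T. T. and Small, D. S. (2022). Two robust tools for inference about causal effects with invalid instruments. \emph{Biometrics} 78, 24--34.

Kang, H., Zhang, A., Cai, T. T. and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.} 111, 132--144.

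Land, E. H. and McCann, J. J. (1971). Lightness and retinex theory. \emph{J. Opt. Soc. Amer.} 61, 1--11.

Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21, 21--59.

Mei, Z., Fan, Q. and Guo, Z. (2026). Identification and robust inference for multiple treatments with possibly invalid instruments. arXiv:2607.21481.

Miao, W. et al.\ (2018). A confounding bridge approach for double negative control inference on causal effects. arXiv:1808.04945.

Pein, F. and Shah, R. D. (2021). Change-point regression with a smooth additive disturbance. arXiv:2112.03878.

van Kippersluis, H. and Rietveld, C. A. (2018). Pleiotropy-robust Mendelian randomization. \emph{Int. J. Epidemiol.} 47, 1279--1288.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Wang, Y., Li, C., Yu, S. and Wang, L. (2026). Causal learning with invalid instruments for high-dimensional imaging responses. arXiv:2611.13187.

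Windmeijer, F., Liang, X., Hartwig, F. P. and Bowden, J. (2021). The confidence interval method for selecting valid instrumental variables. \emph{J. R. Stat. Soc. B} 83, 752--776.
\par}

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\section*{Section A. Additional Lemmas and Proof Details}
\setcounter{equation}{0}\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsection{Preliminaries}

We use the standard sub-Gaussian Hoeffding, Bernstein and Dudley inequalities (Vershynin, 2018), and the following three results for vectors in $\mathbb R^P$, $P\ge2$.
\begin{itemize}
\item[(F1)] (Chernozhukov et al., 2022, Theorem 2.1.) Let $X_1,\dots,X_n$ be independent and centered, and let $B_n\ge1$. Suppose that $\E\exp(|X_{ij}|/B_n)\le2$, $n^{-1}\sum_i\E X_{ij}^2=1$ and $n^{-1}\sum_i\E X_{ij}^4\le B_n^2$ for all $i,j$. Then the probabilities that $n^{-1/2}\sum_iX_i$ and its Gaussian counterpart assign to any rectangle differ by at most $C\{B_n^2\log^5(Pn)/n\}^{1/4}$.
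\item[(F2)] (Chernozhukov et al., 2022, Proposition 2.1.) Suppose that two centered Gaussian vectors have covariance matrices differing entrywise by at most $\delta$, and that one has unit variances. Then their distribution functions differ by at most $C(\delta\log^2P)^{1/2}$.
\item[(F3)] (Chernozhukov et al., 2014, Corollary 2.1.) If $G$ is centered Gaussian with unit variances and $T=\max_j|G_j|$, then $\sup_x\Pr(|T-x|\le\delta)\le4\delta(\E T+1)$.
\end{itemize}
Write $\|a\|_*$ for the largest absolute coefficient of a polynomial $a$ in the monomial basis. For degree at most $k$, we have $\sup_{[0,1]^\kappa}|a|\le C\|a\|_*$.

\begin{lemma}[Cell fits]\label{lem:fit}
For $|x-c|\le4Bh$, the fit $f_c(x)$ is a linear combination of the $M$ values of $f$ on $c$, with weights at most $C/M$ in absolute value. The same holds for fits of degree $k$. If $0<v\le d+1$, then $|f_c(x)-f(x)|\le Ch^v\|f\|_{C^v}$ for such $x\in[0,1]^\kappa$. Every polynomial $a$ of degree at most $k$ satisfies $\|a\|_*\le Ch^{-k}\max_{s\in c\cap\cS}|a(s)|$.
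\end{lemma}

\begin{proof}
Use the variable $(x-c)/h$. The averaged Gram matrix of the monomials of degree at most $d$ on the pixels of $c$ is positive definite, because the grid has at least $d+1$ points per side. It converges to the Lebesgue Gram matrix as $h/\Delta\to\infty$. Its eigenvalues are therefore bounded above and away from zero, which gives the bound on the weights. The fit reproduces the Taylor polynomial of $f$ at the center of $c$, and the Taylor remainder is at most $Ch^v\|f\|_{C^v}$. This gives the second claim. Finally, the coefficients of $a$ in the rescaled variable are at most $C\max_{s\in c\cap\cS}|a(s)|$, and undoing the scaling costs a factor $Ch^{-k}$.
\end{proof}

Fix one partition $\{R_j\}$ as in Assumption~\ref{a:alpha}. Call a cell \emph{pure} if it is contained in some $R_j^\circ$.

\begin{lemma}[Geometry]\label{lem:geo}
Every point of $\Omega$ is within $Ah$ of a pure cell. Moreover, each region has a family $\mathcal K_j$ of cells, its \emph{core}, such that:
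\begin{itemize}
\item[(i)] every cell within $Ah$ of a member of $\mathcal K_j$ is contained in $R_j^\circ$;
\item[(ii)] every point of $R_j$ is within $Bh$ of a member of $\mathcal K_j$;
\item[(iii)] $\mathcal K_j$ is connected by steps of length $h$, and $\bigcup_j\mathcal K_j$ is connected by steps of length at most $2Bh$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x\in R_j$, take $y\in R_j^{2h}$ within $2\Lambda h$ of $x$. Each point $x'$ of the lattice cube containing $y$ has $Q(x',h)\subset Q(y,2h)\subset R_j$. That cube is therefore a pure cell, and its center is within $2\Lambda h+h/2\le Ah$ of $x$.

Let $\rho=(A+2)h$, and let $\mathcal K_j$ consist of the lattice cubes that meet $R_j^\rho$. If $c$ contains $y\in R_j^\rho$ and $|c-c'|\le Ah$, then all points of $c'$ are within $(A+1)h$ of $y$. This proves (i). Part (ii) follows from $\Lambda(A+2)+\frac12\le A^2$.

The connected set $R_j^\rho$ is covered by the closures of the cells in $\mathcal K_j$, each of which meets it. These cells therefore cannot be split into two families with disjoint closures, which is the first claim in (iii). The second follows in the same way, because the cubes $Q(c,Bh)$ about the core cells cover the connected set $\Omega$ and each meets it.
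\end{proof}

\begin{lemma}[Local noise]\label{lem:noise}
Suppose that Assumption~\ref{a:err} holds with $\nu\le d+1$. With probability at least $1-(pN)^{-1}$, for all $\ell$, all cells $c$ and all pixels $s$ with $|s-c|\le4Bh$,
\[
|\wh\gamma_\ell-\gamma_\ell|\le C\sqrt{\lambda/n},\qquad
|(e_\ell+u_\ell)_c(s)-e_\ell(s)|\le C\sqrt{\lambda/n}\,(h^\nu+M^{-1/2}).
\]
\end{lemma}

\begin{proof}
Row $\ell$ of $(Z^\top Z)^{-1}Z^\top$ has squared length at most $L/n$. The two quantities are the inner products of this row with $(\xi_i)_i$ and with
\[
\bigl((\eta_i)_c(s)-\eta_i(s)+(\varepsilon_i)_c(s)\bigr)_i .
\]
The entries of the latter vector are independent and centered. By Lemma~\ref{lem:fit}, the $\eta$-part is at most $Ch^\nu\|\eta_i\|_{C^\nu}$ in absolute value, and the $\varepsilon$-part has sub-Gaussian norm at most $CM^{-1/2}$. Each pixel is within $4Bh$ of a bounded number of cells. Hoeffding's inequality and a union bound over at most $CpN$ variables finish the proof.
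\end{proof}

\subsection{Repair: Proofs of Proposition~\ref{prop:det} and Theorem~\ref{thm:repair}}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
\textbf{Step 1: Labels.} For each cell $c$, choose a pure cell $c^\circ$ within $Ah$, and let the \emph{label} $j(c)$ be the index of its region. Since $k\le d$, we have $f_{c^\circ}=(g+u)_{c^\circ}+a_{j(c)}$. Pixels within $3Bh$ of $c$ are within $4Bh$ of $c^\circ$. Hence, if $c$ is calm at threshold $t$,
\begin{equation}\label{eq:label}
\|f_c-g-a_{j(c)}\|_c\le2t+t_0 .
\end{equation}
If $c$ and $c'$ are linked, then all pixels of $c\cup c'$ are within $3Bh$ of both centers, so \eqref{eq:label} applies to both cells at those pixels.

\smallskip\noindent\textbf{Step 2: The threshold $t_0$ is admissible.} Take $t=t_0$. Let $c\in\mathcal K_j$ and $|c-c'|\le Ah$. By Lemma~\ref{lem:geo}(i), $f_c-f_{c'}=(g+u)_c-(g+u)_{c'}$, and its norm $\|\cdot\|_c$ is at most $2t_0$. So core cells are calm, and the members of $\mathcal K_j$ have label $j$. By \eqref{eq:label}, every link between cells with the same label is light.

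A calm cell with label $j$ is within $(A+B)h\le2Bh$ of $\mathcal K_j$, by Lemma~\ref{lem:geo}(ii) applied to the center of $c^\circ$. Since $\mathcal K_j$ is connected, all calm cells with label $j$ lie in one patch. There are thus at most $J$ patches. The other two requirements follow from Lemma~\ref{lem:geo}(ii)--(iii).

\smallskip\noindent\textbf{Step 3: Errors do not accumulate.} By Step 2 the algorithm uses a threshold $t\le t_0$. We now work at that threshold, so the right side of \eqref{eq:label} is at most $3t_0$. For any link $(c,c')$,
\[
|f_c-f_{c'}-(a_{j(c)}-a_{j(c')})|\le6t_0\quad\text{on the pixels of }c .
\]
Put $\theta=Ch^{-k}t_0$, with $C$ large. Lemma~\ref{lem:fit} gives two consequences. For a tree link, the fitted difference is within $\theta$ of $a_{j(c)}-a_{j(c')}$ in the norm $\|\cdot\|_*$. For a light link, $|a_{j(c)}-a_{j(c')}|\le12t_0$ on the pixels of $c$, and hence $\|a_{j(c)}-a_{j(c')}\|_*\le\theta$.

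Now let $c,c'$ be any two cells in one patch. Along a chain of light links joining them, the labels form a walk on a set of at most $J$ elements. Erasing loops leaves at most $J-1$ steps, each between the labels of some light link. Therefore
\[
\|a_{j(c)}-a_{j(c')}\|_*\le(J-1)\theta .
\]
Fix a cell $c_*$ in the root patch and put $a_*=a_{j(c_*)}$. The tree path from the root to $\Pi(c)$ visits at most $J$ patches and uses at most $J-1$ links. Summing the errors, for every calm $c$,
\begin{equation}\label{eq:sync}
\|\widetilde a_{\Pi(c)}-(a_{j(c)}-a_*)\|_*\le J(J-1)\theta+(J-1)\theta\le J^2\theta .
\end{equation}

\noindent\textbf{Step 4: Normalization.} By admissibility, $c(s)$ is within $Bh$ of $s$. The center of $c(s)^\circ$ therefore lies in $Q(s,2Bh)$, so the region with index $j(c(s))$ meets this cube. By Assumption~\ref{a:alpha}(b), $a_{j(c(s))}=0$ on a set of pixels of $\mu$-mass greater than $1/2$. On that set, \eqref{eq:sync} gives $\|\widetilde a_{\Pi(c(s))}+a_*\|_*\le J^2\theta$. A median lies in any interval of mass greater than $1/2$, so $\|\bar a+a_*\|_*\le J^2\theta$. Using \eqref{eq:sync} again,
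\[
|\wh a(s)-a_{j(c(s))}(s)|\le CJ^2\theta\qquad\text{for all }s\in\cS .
\]
Together with \eqref{eq:label}, this bounds $|\wh g(s)-g(s)|$. At an interior pixel, $a_{j(c(s))}(s)=a(s)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Apply Proposition~\ref{prop:det} to \eqref{eq:rf}, with $g=\Gamma_\ell^\circ$, $a=\alpha_\ell$ and $u=u_\ell$. By Lemma~\ref{lem:fit}, $\wh\gamma_\ell\beta$ contributes at most $C|\wh\gamma_\ell|h^m$ to $t_0$. On the event of Lemma~\ref{lem:noise}, and since $h^m\le h^\nu$,
\begin{equation}\label{eq:t0}
t_0\le C\bigl\{h^m+\sqrt{\lambda/n}\,(h^\nu+M^{-1/2})\bigr\}\qquad\text{for every }\ell .
\end{equation}
This proves the two bounds.

For the last claim, let $\varrho_n\to\infty$ be the ratio in \eqref{eq:res}, and choose $h$ with $Nh^{\kappa+2k}\asymp\lambda\min(\varrho_n^{1/2},\lambda)$. Then $M\to\infty$, so rounding $h$ to a multiple of $\Delta$ is harmless. We have $h^{-k}\sqrt{\lambda/M}\to0$ by construction. Next,
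\[
h^{\kappa+2k}\le C\varrho_n^{-1/2}n^{-(\kappa+2k)/\{2(m-k)\}},
\]
so $\sqrt n\,h^{m-k}\to0$. Finally $h^{\kappa+2k}\le C\lambda^2/N$ and $\nu>k$, so $\sqrt\lambda\,h^{\nu-k}\to0$.
\end{proof}

\subsection{Simultaneous Inference: Proof of Theorem~\ref{thm:scr}}

\begin{proof}
Here $\|\cdot\|$ is the Euclidean norm, and $\eta(s)$, $\xi$ and similar symbols denote vectors indexed by subjects. Note that $p\le n$, so $\lambda\le\log(nN)$.

\smallskip\noindent\textbf{Step 1: The Gaussian maximum.} Let $F$ be the distribution function of $T^G=\max_s|G(s)|$. We have $\E\{G(s)-G(s')\}^2\le C|s-s'|^{2\min(\nu,1)}$, so Dudley's inequality gives $\E T^G\le C$. By (F3), $F$ is Lipschitz with a fixed constant, and $F(z_\tau)=1-\tau$.

Gaussian measures are log-concave, so $\log F$ is concave. By Markov's inequality, $F(z_\tau+2C/\tau)\ge1-\tau/2$. The chords of $\log F$ from $z_\tau$ to any point at most $z_\tau+2C/\tau$, on either side, therefore have slope bounded below by a positive constant. It follows that any distribution function uniformly within $o(1)$ of $F$ has $(1-\tau)$-quantile $z_\tau+o(1)$.

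\smallskip\noindent\textbf{Step 2: The statistic at the truth.} Put $q=Z(Z^\top Z)^{-1}w$. Then $\|q\|=1$, $\max_iq_i^2\le Cp/n$ and $\sum_\ell|w_\ell|\le C\sqrt{np}$. By \eqref{eq:rf}, $w^\top\Gamma^\circ(s)=\beta(s)\wh D_w+q^\top\eta(s)$. Since $\epsilon_n\to0$ forces $N\to\infty$, Theorem~\ref{thm:repair} gives
\begin{equation}\label{eq:couple}
\max_s|\wh Y_w(s)-\beta(s)\wh D_w-q^\top\eta(s)|=\OP(\sqrt p\,\epsilon_n)=\oP(1).
\end{equation}
Apply (F1) to the vectors with entries $\pm\sqrt n\,q_i\eta_i(s)/\sigma(s)$, taking $B_n=C\sqrt p$. The distribution function of $\max_s|q^\top\eta(s)|/\sigma(s)$ is then uniformly within $o(1)$ of $F$.

\smallskip\noindent\textbf{Step 3: Residuals.} Let $P_Z$ project on the columns of $Z$, and let $c$ be the cell used for $\wh V(s)$. By Lemma~\ref{lem:geo}, $|s-c|\le Ah$. The term $Z\alpha$ is annihilated by $I-P_Z$, so $\wh V(s)-\beta(s)\wh\xi=\eta(s)+v(s)$, where
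\[
v(s)=-P_Z\eta(s)+(I-P_Z)\bigl[\{\beta_c(s)-\beta(s)\}\xi+\eta_c(s)-\eta(s)+\varepsilon_c(s)\bigr].
\]
Hoeffding's inequality on a $\frac12$-net of the unit sphere in the range of $P_Z$ gives $\max_s\|P_Z\eta(s)\|^2=\OP(p+\lambda)$. Bernstein's inequality and $\lambda=o(n)$ give $\max_s\|\varepsilon_c(s)\|^2=\OP(n/M)$. By Lemma~\ref{lem:fit}, the remaining terms have squared norm at most $Ch^{2\nu}\sum_i(\xi_i^2+\|\eta_i\|_{C^\nu}^2)=\OP(nh^{2\nu})$. Hence
\begin{equation}\label{eq:resid}
\lambda\max_s\frac{\|v(s)\|^2}{n}=\OP\Bigl\{\frac{\lambda(p+\lambda)}{n}+\epsilon_n^2\Bigr\}=\oP(1).
\end{equation}
Bernstein's inequality also gives
\begin{equation}\label{eq:cov}
\max_{s,s'}\bigl|n^{-1}\eta(s)^\top\eta(s')-\E\eta_1(s)\eta_1(s')\bigr|=\OP(\sqrt{\lambda/n}).
\end{equation}
In particular, $\max_s|\wh\sigma(s,\beta(s))-\sigma(s)|=\oP(1)$.

\smallskip\noindent\textbf{Step 4: The bootstrap at the truth.} Let $z^*$ be the conditional $(1-\tau)$-quantile of
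\[
T^*=\max_s|W(s,\beta(s))|/\wh\sigma(s,\beta(s)).
\]
We have $W(s,\beta(s))=n^{-1/2}\omega^\top\eta(s)+n^{-1/2}\omega^\top v(s)$. By \eqref{eq:resid} and the Gaussian maximal inequality, the maximum absolute value of the second term has conditional expectation $\oP(1)$. By \eqref{eq:cov} and (F2), the conditional distribution function of $\max_s|n^{-1/2}\omega^\top\eta(s)|/\sigma(s)$ is within $\OP\{(\lambda^5/n)^{1/4}\}$ of $F$. Since $F$ is Lipschitz and $T^G$ is tight, the conditional distribution function of $T^*$ is within $\oP(1)$ of $F$. Step 1 gives $z^*=z_\tau+\oP(1)$.

\smallskip\noindent\textbf{Step 5: Coverage.} Let $T=\max_s|\wh Y_w(s)-\beta(s)\wh D_w|/\wh\sigma(s,\beta(s))$. By Steps 1--4,
\[
\Pr\{T\le\min(z^*,\log n)\}\to1-\tau .
\]
On this event, $\beta(s)\in\mathcal C_0(s)$ for all $s$. The supremum defining $\wh z$ then dominates $T^*$, so $\wh z\ge z^*\ge T$ and the SCR covers. This proves (a). No lower bound on $\gamma$ has been used.

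\smallskip\noindent\textbf{Step 6: Width.} In case (b), $\wh D_w=w^\top\gamma+q^\top\xi$, so $|\wh D_w|/\log n\to\infty$ in probability. We have $\|\wh\xi\|/\sqrt n=\OP(1)$ and
\begin{align*}
|\wh\sigma(s,b)-\wh\sigma(s,\beta(s))|&\le|b-\beta(s)|\,\|\wh\xi\|/\sqrt n,\\
|W(s,b)-W(s,\beta(s))|&=|b-\beta(s)|\,|\omega^\top\wh\xi|/\sqrt n .
\end{align*}
Uniformly over $s$ and $b\in\mathcal C_0(s)$, the first relation and $T=\OP(1)$ imply
\[
|b-\beta(s)|\,\{|\wh D_w|-\OP(\log n)\}\le\OP(\log n).
\]
Thus $|b-\beta(s)|=\oP(1)$ uniformly over $\mathcal C_0(s)$, and the same is true over $I_{z_\tau+\delta}(s)$. On both sets $\wh\sigma(s,b)=\sigma(s)+\oP(1)$.

The second relation now gives $\wh z\le z^*+\oP(1)$. Also $\wh z\ge z^*$ on $\{T\le\log n\}$, so $\wh z=z_\tau+\oP(1)$. The two inclusions follow because $\max_s|\wh Y_w(s)-w^\top\Gamma^\circ(s)|=\oP(1)$. By Step 2, $I_z$ has simultaneous coverage $F(z)+o(1)$. Letting $\delta\downarrow0$ shows that the coverage tends to $1-\tau$.
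\end{proof}

\subsection{Extensions: Proofs of Theorems~\ref{thm:rough} and~\ref{thm:screen}}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
With probability tending to one, $1/(2L)\le|\wh\gamma_\ell|\le2L$ for all $\ell$. By \eqref{eq:rf},
\[
f_\ell=\Bigl(\frac{e_\ell}{\wh\gamma_\ell}-\frac{e_1}{\wh\gamma_1}\Bigr)+\Bigl(\frac{\alpha_\ell}{\wh\gamma_\ell}-\frac{\alpha_1}{\wh\gamma_1}\Bigr)+\Bigl(\frac{u_\ell}{\wh\gamma_\ell}-\frac{u_1}{\wh\gamma_1}\Bigr).
\]
Call the middle term $a_\ell$. For every realization of $\wh\gamma$ it satisfies Assumption~\ref{a:alpha} with $k=0$. Proposition~\ref{prop:det} is deterministic, so it applies even though $a_\ell$ is random. With Lemma~\ref{lem:noise}, it gives
\[
|\wh a_\ell(s)-a_\ell(s)|\le C\sqrt{\lambda/n}\,(h^\nu+M^{-1/2})
\]
at all interior pixels. By the majority rule, the median of $a_1(s),\dots,a_p(s)$ is $-\alpha_1(s)/\wh\gamma_1$. Hence $\alpha_\ell(s)=\wh\gamma_\ell\{a_\ell(s)-\operatorname{median}_{\ell'}a_{\ell'}(s)\}$. The median is $1$-Lipschitz in the maximum norm, which proves the bound.

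The two 2SLS estimates differ by $\wh\gamma^\top Z^\top Z\{\alpha(s)-\check\alpha(s)\}/(\wh\gamma^\top Z^\top Z\wh\gamma)$. This is at most $C\max_\ell|\check\alpha_\ell(s)-\alpha_\ell(s)|$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Fix $\ell$ and drop it from the notation. By \eqref{eq:t0} for the first subsample, with probability tending to one,
\[
t_0\le C\epsilon_n/\sqrt{n_1}\le C(\epsilon_n/n)^{1/2}\le t .
\]
We work on this event, and define labels as in the proof of Proposition~\ref{prop:det}.

\smallskip\noindent\textbf{Step 1: The valid region is retained.} For cells with label $1$, \eqref{eq:label} holds with $a_1=0$. As in Step 2 of that proof, the cells of $\mathcal K_1$ are calm, and all calm cells with label $1$ lie in one patch. If $Q(s,2Bh)\cap\Omega\subset R_1$, then $c(s)$ is within $Bh$ of $s$ and has label $1$. That patch is therefore $\Pi_\ell$, and Lemma~\ref{lem:geo}(ii) gives (a).

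\smallskip\noindent\textbf{Step 2: Two local inequalities.} Let $b_j$ and $\bar b_j$ be the infimum and supremum of $|\alpha|$ on $R_j^\circ$. For every cell, $f_c=(g+u)_c+\alpha_c$. If $c$ is calm, it follows that $\|\alpha_c-\alpha_{c^\circ}\|_c\le4t$. A least-squares fit preserves the cell average, and $\alpha$ has one sign on $c^\circ$. So $|\alpha_{c^\circ}|\ge b_{j(c)}$ at some pixel of $c^\circ$. Together with Lemma~\ref{lem:fit}, this gives
\begin{equation}\label{eq:two}
b_{j(c)}-4t\le\|\alpha_c\|_c\le C\bar b_{j(c)}+4t .
\end{equation}
If $(c,c')$ is a light link, then $|\alpha_c-\alpha_{c'}|\le8t$ on the pixels of $c'$. The polynomial $\alpha_{c'}$ is its own fit on $c'$, so Lemma~\ref{lem:fit} gives $\|\alpha_{c'}\|_{c'}\le C(\|\alpha_c\|_c+8t)$. Combining this with \eqref{eq:two},
\begin{equation}\label{eq:step}
b_{j(c')}\le C(\bar b_{j(c)}+t).
\end{equation}

\noindent\textbf{Step 3: Retained violations are small.} After erasing loops, every label occurring in $\Pi_\ell$ is reached from label $1$ in at most $J-1$ steps of the form \eqref{eq:step}. We have $\bar b_1=0$. Suppose that one label has $\bar b_j=O(t)$. Then the next has $b_{j'}=O(t)=o(n^{-1/2})$. For large $n$ this gives $Kb_{j'}<n^{-1/2}$, and \eqref{eq:gap} forces $\bar b_{j'}\le Kb_{j'}=O(t)$. Since $J$ and $K$ are fixed, induction and \eqref{eq:two} give $\|\alpha_c\|_c\le Ct$ for every $c\in\Pi_\ell$. This event depends only on the first subsample.

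\smallskip\noindent\textbf{Step 4: Conclusion.} At a retained pixel $s$ with nearest cell $c\in\Pi_\ell$, the second subsample gives $\wh\Gamma(s)=(\Gamma^\circ+u)_c(s)+\alpha_c(s)$. By \eqref{eq:t0} and Step 3, this is within $C(\epsilon_n/\sqrt n+t)$ of $\Gamma^\circ(s)$ with probability tending to one. This proves (b).

The proof of Theorem~\ref{thm:scr} uses Assumption~\ref{a:alpha} only through Lemma~\ref{lem:geo} and the bound $\max_s|w^\top\{\wh\Gamma(s)-\Gamma^\circ(s)\}|=\oP(1)$ behind \eqref{eq:couple}. It applies unchanged to any subset of pixels. Conditioning on the first subsample proves the last assertion.
\end{proof}

\subsection{Lower Bounds: Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let $x^*$ be the multiple of $\Delta$ in $[3/4,3/4+\Delta)$, and put $R=\{x\in\Omega:x_1\ge x^*\}$. The sets $R$ and $\Omega\setminus R$ are boxes and hence thick. For small $h$, more than half of the pixels are farther than $2Bh$ from $R$. Let $\xi_i$, $\zeta_i$ and $\varepsilon_i(s)$ be independent standard normal variables.

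\smallskip\noindent(a) Let $\phi$ be a smooth function equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Put
\[
a(x)=b\,(x_1-x^*)^k\mathbf 1_R(x),\qquad \psi(x)=b\,(x_1-x^*)^k\phi\{(x_1-x^*)/\Delta\}.
\]
At a pixel, $(x_1-x^*)/\Delta$ is a half-integer, so $\psi=a$ on $\cS$. Since $m>k$, the derivative of order $\lceil m\rceil-1$ of $y\mapsto y^k\phi(y)$ is bounded and Lipschitz on $\mathbb R$. Scaling then gives $\|\psi\|_{C^m}\le Cb\Delta^{k-m}$. Choose $b$ to be a small constant multiple of $\Delta^{m-k}$, so that $\|\psi\|_{C^m}\le1$. Consider the two configurations
\begin{align*}
&\beta=0,&&\alpha=(a,0,\dots,0),&&\eta_i=\zeta_i;\\
&\beta=\psi,&&\alpha=(0,-a,\dots,-a),&&\eta_i=\zeta_i-\xi_i\psi .
\end{align*}
Both satisfy Assumptions~\ref{a:err}--\ref{a:alpha}, because $\nu\le m$. In both, $D_i=Z_i^\top\gamma+\xi_i$ and $Y_i=Z_{i1}a+\zeta_i+\varepsilon_i$ on $\cS$. The data are therefore identical.

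At the stated pixel, the causal effects differ by $\psi(s)\ge16^{-k}b=c_0N^{-(m-k)/\kappa}$. An interval that covers each value with probability $1-\tau$ covers both with probability at least $1-2\tau$. Finally, the two versions of $\Gamma^\circ(s)$ differ by exactly $\gamma\psi(s)$. An estimator can be within $\oP(n^{-1/2})$ of both only if $\sqrt n\,N^{-(m-k)/\kappa}\to0$.

\smallskip\noindent(b) Take $\beta=0$, $\eta_i=\zeta_i$ and $\alpha_\ell=0$ for $\ell\ge2$. Compare $\alpha_1=0$ with $\alpha_1=(nN)^{-1/2}\mathbf 1_R$. Both satisfy the conditions of Theorem~\ref{thm:rough}. Even if $(\xi,\zeta)$ is revealed, the Kullback--Leibler divergence between the two laws is at most
\[
\frac{N}{2nN}\sum_{i=1}^nZ_{i1}^2\le\frac L2 .
\]
By the Bretagnolle--Huber inequality, the two error probabilities of any test sum to at least $\frac12e^{-L/2}$. An estimator of $\alpha_1(s)$ with error $\oP\{(nN)^{-1/2}\}$ under both laws would give a consistent test, a contradiction.
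\end{proof}

\end{document}
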